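\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand{\U}{\Upsilon}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\bO}{\boldsymbol\Omega}
\newcommand{\ov}{\overline}
\newcommand{\tp}{{\rm t}}
\newcommand{\en}[1]{\|H_{#1}\|_{\rm e}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Range}{\operatorname{Range}}
\newcommand{\Pf}{{\bf Proof. }}
\newcommand{\bl}{$\blacksquare$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Canonical factorizations on Riemann surfaces]{Canonical factorizations of matrix functions\\ on Riemann surfaces and plane domains}
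\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alexeev and Peller proved that on the unit disk the error of superoptimal analytic approximation of a matrix function $\Phi$ has an essentially unique canonical factorization, provided that $\en\Phi$ is less than the nonzero superoptimal singular values of $\Phi$. We prove this on every finite bordered Riemann surface. Uniqueness of the superoptimal approximation and the block diagonal form of the error persist under convex constraints on finitely many Taylor coefficients of the approximant. We also find the exact range of the theorem among bounded plane domains. Up to sets of zero logarithmic capacity, it holds for all continuous $\Phi$ if and only if the domain is finitely connected. On every other domain both uniqueness and the constancy of the singular values of the error fail.
\end{abstract}

\maketitle

\section{\bf Introduction}

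A continuous matrix function on the unit circle $\T$ usually has many best uniform approximations by bounded analytic functions in the disk $\D$. Young [Y] proposed to choose among them by minimizing all singular values $s_0\ge s_1\ge\cdots$ of the error in turn. Let $\Phi$ be a bounded $m\times n$ matrix function and let $\F$ be a class of approximants. Put $\bO_{-1}=\F$. For $0\le j<\min\{m,n\}$, as long as $\bO_{j-1}\ne\varnothing$, put
$$
t_j=\inf_{F\in\bO_{j-1}}\operatorname*{ess\,sup}_\zeta s_j(\Phi(\zeta)-F(\zeta)),
$$
and let $\bO_j$ be the set of those $F\in\bO_{j-1}$ at which the infimum is attained. The $t_j$ are the {\it superoptimal singular values}, and the members of the last set $\bO_j$ are the {\it superoptimal approximations} of $\Phi$ in $\F$. If no class is named, $\F=H^\infty$. The function $\Phi$ is {\it badly approximable} if $0\in\bO_0$, and {\it very badly approximable} if $0$ is a superoptimal approximation.

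Peller and Young [PY1] proved that for $\Phi\in H^\infty+C$ the superoptimal approximation is unique and the singular values of the error are constant. Treil [T] found another proof. Peller and Treil [PT1] weakened the hypothesis to {\it admissibility}: the essential norm $\en\Phi$ of the Hankel operator is less than every nonzero $t_j$. In [PY1] and [PT1] the error is diagonalized one scalar entry at a time. The resulting thematic factorizations depend on arbitrary choices.

Alexeev and Peller [AP] removed these choices by splitting off a whole unitary-valued block for each distinct nonzero $t_j$. Their main theorem says that for admissible $\Phi$ the error has such a {\it canonical factorization}, whose factors are unique up to constant unitary matrices. Later work gave a geometric description of very badly approximable functions [PT2], an extension to operator-valued functions [PT3], and related factorizations derived from dual extremal functions [Pe2], [BNP].

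All these results concern unconstrained approximation on the disk. Scalar extremal problems have long been studied on other domains; see [GGRS] for finite connectivity and [Hj], [Ga] for arbitrary domains. Abrahamse [Ab2] and Ball [B] showed that on a finitely connected domain norm minimization is governed by flat unitary bundles. We know of no earlier result on superoptimal approximation or canonical factorization in that setting.

In this paper we prove the theorem of [AP] on an arbitrary finite bordered Riemann surface, under the same hypothesis (Theorems \ref{partial}, \ref{main} and \ref{conv}). The factors are now multivalued, with unitary monodromy. We also allow closed convex constraints on finitely many Taylor coefficients of the approximant. The only conclusion lost under constraints is the very bad approximability of the diagonal blocks. The constrained result appears to be new even for the disk.

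It is natural to ask for the same theorem on every bounded plane domain. Theorem \ref{domains} settles this question. Apart from removable sets of zero capacity, {\it the canonical factorization theorem and the Peller--Young uniqueness theorem hold on finitely connected domains and on no others}.

The proof in [AP] obtains its central estimate, $\en\Psi\le\en\Phi$ for the residual block $\Psi$, from thematic factorizations. This route is closed on surfaces other than the disk and the annuli, because there thematic factorizations need not exist (Theorem \ref{them}). We start instead from a dual extremal function, as in [Pe2] and [BNP], and prove the estimate directly for blocks of any size. The idea of lifting test vectors from $\Psi$ to $\Phi$ comes from [PY2] and [PT1], but we do not need the left invertibility of the inner factors used there. We keep the admissibility hypothesis, which cannot be dropped even for scalar functions on the disk.

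In \S3 we study balanced matrix functions with monodromy. Partial canonical factorizations are constructed in \S4. Canonical factorizations and their uniqueness are the subject of \S5. In \S6 we show that the factors inherit $VMO$ and H\"older regularity, and \S7 deals with thematic factorizations. Arbitrary bounded domains are treated in \S8. Notation and known results are collected in \S2.

\section{\bf Preliminaries}

{\bf Automorphic functions.} In \S\S2--7, $S$ is the interior of a compact connected Riemann surface $\ov S$ with nonempty analytic border $\partial S$. Let $\pi:\D\to S$ be the universal covering and $\Gamma$ its group. This is a finitely generated free group, and it is abelian only for the disk and the annuli. The map $\pi$ continues analytically to an open set $\T_\Gamma\subset\T$ of full measure which covers $\partial S$. It carries normalized Lebesgue measure $\boldsymbol m$ to harmonic measure. We identify functions on $S$ and $\partial S$ with $\Gamma$-invariant functions on $\D$ and $\T$.

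Let $\alpha$ and $\beta$ be unitary representations of $\Gamma$ on $\C^n$ and $\C^m$. An $m\times n$ matrix function $\Phi$ is {\it automorphic of type} $(\beta,\alpha)$ if
$$
\Phi\circ\gamma=\beta(\gamma)\Phi\,\alpha(\gamma)^{-1},\qquad\gamma\in\Gamma.
$$
Trivial representations are denoted by $1$, so single-valued functions have type $(1,1)$. We write $L^p_{\beta,\alpha}$ and $H^p_{\beta,\alpha}$ for the functions of type $(\beta,\alpha)$ in the usual spaces $L^p$ and $H^p$ on $\T$, and $C_{\beta,\alpha}$ for those continuous on $\T_\Gamma$. For columns of type $(\alpha,1)$ we write $L^p_\alpha$ and $H^p_\alpha$. An approximant always has the type of the function being approximated.

Let $P$ be the orthogonal projection of $L^2_\alpha$ onto $H^2_\alpha$, and let $H^{2\perp}_\alpha$ be its kernel. The Hankel and Toeplitz operators with symbol $\Phi\in L^\infty_{\beta,\alpha}$ are
$$
H_\Phi f=(I-P)\Phi f,\qquad T_\Phi f=P\Phi f,\qquad f\in H^2_\alpha.
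$$

We use three standard facts on open Riemann surfaces (see [Fo], \S\S26, 30, 31). There are holomorphic functions on $\ov S$ with any prescribed finite set of zeros and multiplicities. There is a zero-free holomorphic differential $\omega_0$ on $\ov S$. For each $\alpha$ there is a square matrix function $A_\alpha$ of type $(\alpha,1)$ that is holomorphic and invertible on $\D\cup\T_\Gamma$; in particular $A_\alpha^{\pm1}\in H^\infty$.

\medskip
{\bf Duality.} The space $L^\infty_{\beta,\alpha}$ is dual to $L^1_{\alpha,\beta}$ under
$$
\langle\Phi,G\rangle=\int\tr(\Phi G)\,d\boldsymbol m,\qquad \|G\|_1=\int\tr(G^*G)^{1/2}d\boldsymbol m.
$$
Harmonic measure is the restriction to $\partial S$ of a meromorphic differential $\omega$ on $\ov S$. The meromorphic function $\kappa=\omega_0/\omega$ has no zeros or poles on $\partial S$. On the disk one can take $\kappa=z$. By Read's theorem [Re], a function $f\in L^p(\partial S)$ belongs to $H^p(S)$ if and only if $\int_{\partial S}fh\,\omega_0=0$ for all $h\in H^{p'}(S)$. Multiplication by $A_\alpha^{\pm1}$ and $A_\beta^{\pm1}$ transfers this to automorphic functions. Thus the annihilator of $H^\infty_{\beta,\alpha}$ in $L^1_{\alpha,\beta}$ is $\kappa H^1_{\alpha,\beta}$, and
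\begin{equation}\label{perp}
H^{2\perp}_\alpha=\{\ov{\kappa g}:\ g\in H^2_{\bar\alpha}\}.
\end{equation}

{\bf Local representatives.} If the $j$th boundary curve has harmonic measure $c_j$, then $z=\exp(2\pi ic_j^{-1}\int\omega)$ maps a collar of this curve onto an annulus $\{\rho<|z|\le1\}$. Fix a lift of the collar. One circuit multiplies a column of type $(\alpha,1)$ by a unitary matrix, which we write as $\exp(2\pi iL_\alpha)$ with $L_\alpha$ Hermitian. If $\Phi$ has type $(\beta,\alpha)$, the function $\Phi_{[j]}=z^{-L_\beta}\Phi z^{L_\alpha}$ is single-valued in $z$. We call it a {\it local representative} of $\Phi$. The matrices $z^{L_\alpha}$ are unitary for $|z|=1$. Other choices multiply $\Phi_{[j]}$ by real analytic unitary-valued functions.

The next lemma is a version of the reduction to disks modulo compact operators in [Ab1].

\begin{lem}\label{loc}
A function $\Phi\in L^\infty_{\beta,\alpha}$ lies in $H^\infty_{\beta,\alpha}+C_{\beta,\alpha}$ if and only if every $\Phi_{[j]}$ lies in the algebra $H^\infty+C$ of the disk. Moreover,
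$$
\en\Phi=\max_j\en{\Phi_{[j]}}=\dist(\Phi,H^\infty_{\beta,\alpha}+C_{\beta,\alpha}).
$$
\end{lem}

\Pf Local representatives identify $L^2_\alpha$ with an orthogonal sum of spaces $L^2(\C^n)$ with weights $c_j$. Let $P_\circ$ be the sum of the Riesz projections. Then
$$
P-P_\circ=(I-P_\circ)P-P_\circ(I-P).
$$
Functions in $H^2_\alpha$ are holomorphic in the collars. By \eqref{perp}, so are the conjugates of functions in $H^{2\perp}_\alpha$, if the collars are thin. By Cauchy's estimates, the $k$th Fourier coefficients of $(P-P_\circ)f$ are $O(\rho_1^{|k|}\|f\|_2)$ for some $\rho_1<1$. So $P-P_\circ$ is compact and has real analytic values.

Apply this to $\beta\otimes\bar\alpha$. We see that $H^\infty_{\beta,\alpha}$ and the sum of the spaces $H^\infty$ of the disks agree modulo real analytic functions, which gives the first assertion. The second follows from the compactness of $P-P_\circ$ and the formula $\en\Psi=\dist(\Psi,H^\infty+C)$ on the disk (see [Pe1]). \bl

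In particular, multiplying a symbol by automorphic analytic contractions does not increase the essential norm of its Hankel operator.

\medskip
{\bf Constraints.} Let $J$ assign to a function $F$ finitely many of its Taylor coefficients at finitely many points of $\D$, and let $K$ be a closed convex set. A {\it constraint set} is a nonempty set of the form
$$
\F=\{F\in H^\infty_{\beta,\alpha}:\ JF\in K\}.
$$
The whole space $H^\infty_{\beta,\alpha}$ is an example. A constraint set is convex and weak-star closed, so best approximations in it exist. There is a holomorphic function $q$ on $\ov S$, without zeros on $\partial S$, such that
\begin{equation}\label{q}
\F+qH^\infty_{\beta,\alpha}\subset\F.
\end{equation}
If there are no constraints, we take $q=1$.

We call $\Phi$ {\it admissible for} $\F$ if $\en\Phi<t_j$ whenever $t_j$ is defined and positive. By Lemma \ref{loc}, functions in $H^\infty_{\beta,\alpha}+C_{\beta,\alpha}$ are admissible for every $\F$.

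\medskip
{\bf Balanced functions.} The following notions refer to the disk. A matrix function $\U\in H^\infty$ is {\it inner} if $\U^*\U=I$ on $\T$. It is {\it co-outer} if $\U^\tp H^2$ is dense in $H^2$. A unitary-valued function $(\U\ \ \ov\Theta)$ is {\it $r$-balanced} if $\U$ and $\Theta$ are inner and co-outer and $\U$ has $r$ columns. If $\Theta$ has no columns, this means that $\U$ is a constant unitary matrix. Every inner and co-outer $\U$ has a balanced completion, and every balanced function has constant determinant ([AP], Theorem 3.1 and Corollary 3.3).

\medskip
{\bf Two classical theorems.} By Koml\'os's theorem [Ko], a bounded sequence in $L^1$ has a subsequence whose Ces\`aro means converge almost everywhere to an integrable function. By the Neuwirth--Newman theorem [NN], a function in $H^{1/2}$ with nonnegative boundary values is constant.

\section{\bf Automorphic balanced matrix functions}

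The space $H^2$ is its own annihilator for the bilinear form $\int zg^\tp f\,d\boldsymbol m$ on $L^2$. Hence an inner function $\U$ is co-outer if and only if
\begin{equation}\label{co}
g\in L^2,\quad\U g\in H^2\quad\Longrightarrow\quad g\in H^2.
\end{equation}
Multiplication by a bounded scalar outer function extends \eqref{co} to $L^1$ and $H^1$.

\begin{lem}\label{range}
Let $G\in H^1_{\alpha,\beta}$, $G\ne0$. There is a balanced function $(\U\ \ \ov\Theta)$ with $\Range\U(\zeta)=\Range G(\zeta)$ almost everywhere. These ranges determine $\U$ and $\Theta$ up to constant unitary factors on the right. The functions $\U$ and $\ov\Theta$ have types $(\alpha,\alpha_0)$ and $(\alpha,\alpha_1)$ for some representations $\alpha_0$, $\alpha_1$.
\end{lem}

\Pf By the Beurling--Lax theorem,
$$
\{f\in H^2:\ f(\zeta)\in\Range G(\zeta)\text{ a.e.}\}=\U H^2
$$
with $\U$ inner. This space contains the columns of $hG$ for a suitable scalar outer $h$, so $\U$ has the required ranges. It clearly satisfies \eqref{co}. Conversely, by \eqref{co}, any inner and co-outer function with these ranges generates the same subspace, and so differs from $\U$ by a constant unitary factor.

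This applies to $\alpha(\gamma)^{-1}\U\circ\gamma$, which therefore equals $\U\alpha_0(\gamma)^{-1}$ for a unique unitary matrix $\alpha_0(\gamma)$. By uniqueness, $\alpha_0$ is a representation. The same reasoning applies to a completion $\Theta$, since $\Range\ov{\Theta(\zeta)}=(\Range\U(\zeta))^\perp$. \bl

{\bf Definition.} A {\it factorization of order} $r\ge1$ of $E\in L^\infty_{\beta,\alpha}$ is a representation
\begin{equation}\label{fact}
E=\W^*\begin{pmatrix}tU&0\\0&\Psi\end{pmatrix}\V^*=t\,\ov\Omega U\U^*+\Xi\Psi\Theta^\tp,
\end{equation}
where $t>0$, the $r\times r$ function $U$ is unitary-valued, and $\V=(\U\ \ \ov\Theta)$ and $\W^\tp=(\Omega\ \ \ov\Xi)$ are $r$-balanced. We require $\U,\ov\Theta,\ov\Omega,\Xi$ to have types $(\alpha,\alpha_0)$, $(\alpha,\alpha_1)$, $(\beta,\beta_0)$, $(\beta,\beta_1)$ for some representations. Then $U$ has type $(\beta_0,\alpha_0)$ and $\Psi$ has type $(\beta_1,\alpha_1)$. If $r=\min\{m,n\}$, the block $\Psi$ is absent and statements about it are void.

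A unitary-valued automorphic function $U$ is {\it rigid} if $F=0$ is the only $H^\infty$ function of its type with $\|U-F\|_\infty\le1$. A rigid function is very badly approximable.

\begin{lem}\label{rigid}
Suppose that $U$ in \eqref{fact} is rigid, $F\in H^\infty_{\beta,\alpha}$, and $\|E-F\|_\infty\le t$. Then $F=\Xi Q\Theta^\tp$, where $Q\in H^\infty_{\beta_1,\alpha_1}$ and $\|\Psi-Q\|_\infty\le t$.
\end{lem}

\Pf The upper left block of $\W(E-F)\V$ is $tU-\Omega^\tp F\U$. By rigidity it equals $tU$. The norm bound then forces the off-diagonal blocks to vanish. So $F=\Xi Q\Theta^\tp$ with $Q=\Xi^*F\ov\Theta$, and $Q$ is analytic by \eqref{co}, applied to $\Xi$ and then to $\Theta$. \bl

The next lemma will be used to merge two consecutive blocks.

\begin{lem}\label{merge}
Let $\V_0=(\U_0\ \ \ov\Theta_0)$ be $r_0$-balanced of size $n$, and let $\V_1=(\U_1\ \ \ov\Theta_1)$ be $r_1$-balanced of size $n-r_0$. Then
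$$
\V_0\diag(I,\V_1)=\V\diag(\V',I),
$$
where $\V=(\U\ \ \ov{\Theta_0\Theta_1})$ is $(r_0+r_1)$-balanced and $\V'$ is $r_0$-balanced of size $r_0+r_1$. If the blocks of $\V_0$ and $\V_1$ are automorphic with matching types, so are the blocks of $\V$ and $\V'$.
\end{lem}

\Pf The product $\Theta_0\Theta_1$ is inner and co-outer, so $\V$ exists. The stated identity then defines a unitary-valued function $\V'=(\U'\ \ \ov{\Theta'})$ with constant determinant, and
$$
\U\U'=\U_0,\qquad \U_1(\Theta')^\tp=\Theta_0^\tp\U.
$$
By \eqref{co}, $\U'$ and $\Theta'$ are analytic and $\U'$ is co-outer. Let $(\U'\ \ \ov{\Theta''})$ be balanced. Then $\Theta'=\Theta''O$, where $O$ is a square inner function, again by \eqref{co}. Its determinant is constant, so $O^*=O^{-1}$ is analytic and $O$ is constant. Hence $\V'$ is balanced. Finally, $\U$ is automorphic by Lemma \ref{range}, and $\V'=\U^*(\U_0\ \ \ov\Theta_0\U_1)$. \bl

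\section{\bf Best approximation and partial canonical factorizations}

In this section $\Phi\in L^\infty_{\beta,\alpha}$, $\F$ is a constraint set, $t_0=\dist(\Phi,\F)$, and $F_0\in\bO_0$. With a factorization \eqref{fact} of $\Phi-F_0$ we associate the constraint set
$$
\F'=\{Q\in H^\infty_{\beta_1,\alpha_1}:\ F_0+\Xi Q\Theta^\tp\in\F\}.
$$

\begin{thm}\label{partial}
If $\en\Phi<t_0$, then $\Phi-F_0$ has a factorization \eqref{fact} with $t=t_0$ such that

{\rm(a)} $\bO_0=\{F_0+\Xi Q\Theta^\tp:\ Q\in\F',\ \|\Psi-Q\|_\infty\le t_0\}$;

{\rm(b)} $\en U<1$ and $\en\Psi\le\en\Phi$;

{\rm(c)} if $\F=H^\infty_{\beta,\alpha}$, then $U$ is rigid;

{\rm(d)} $\dist(\Psi,\F')<t_0$.
\end{thm}

Property (a) alone shows that the singular values of the error of a best approximation are $t_0$, repeated $r$ times, followed by those of $\Psi-Q$. Therefore (a) implies
\begin{equation}\label{shift}
t_0=\dots=t_{r-1},\quad t_{r+j}=t_j(\Psi,\F'),\quad\bO_{r+j}=F_0+\Xi\,\bO_j(\Psi,\F')\,\Theta^\tp,
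\end{equation}
each side being defined when the other is. Thus (d) says that $r$ is the multiplicity of $t_0$.

Let $q$ be as in \eqref{q}. A {\it dual extremal function} is a function $G\in(\kappa/q)H^1_{\alpha,\beta}$ such that $\|G\|_1=1$ and $\re\langle\Phi-F,G\rangle\ge t_0$ for all $F\in\F$. Its rank is constant almost everywhere.

\begin{lem}\label{dual}
If $\en\Phi<t_0$, a dual extremal function exists.
\end{lem}

\begin{lem}\label{step}
Let $\en\Phi<t_0$ and let $G$ be a dual extremal function of rank $r$. Then $\Phi-F_0$ has a factorization of order $r$ with $t=t_0$ that satisfies {\rm(a)--(c)} and for which $T_U$ is Fredholm.
\end{lem}

We deduce the theorem first.

\medskip
{\bf Proof of Theorem \ref{partial}.} The two lemmas give a factorization with (a)--(c). Suppose that a factorization with (a)--(c) violates (d), and mark its factors with the index $0$. Since $\|\Psi_0\|_\infty\le t_0$, zero is a best approximation of $\Psi_0$ in $\F'$, at distance $t_0>\en{\Psi_0}$. Apply the lemmas to $\Psi_0$ and $\F'$, and mark the new factors with the index $1$. Lemma \ref{merge}, used on both sides, gives a factorization of $\Phi-F_0$ of larger order with
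$$
\Theta=\Theta_0\Theta_1,\quad\Xi=\Xi_0\Xi_1,\quad\Psi=\Psi_1,\quad U=(\W')^*\diag(U_0,U_1)(\V')^*.
$$
Property (a) and the bound for $\en\Psi$ follow by combining the two steps. Since $t_0U=\Omega^\tp(\Phi-F_0)\U$, we have $\en U<1$. If there are no constraints, then $U_0$ and $U_1$ are rigid, and $U$ is rigid by Lemma \ref{rigid}. The order cannot exceed $\min\{m,n\}$, so after finitely many steps (d) holds. \bl

{\bf Proof of Lemma \ref{dual}.} Separate $\F$ from weak-star compact balls centered at $\Phi$ whose radii increase to $t_0$. We obtain $G_k\in L^1_{\alpha,\beta}$ and $\varepsilon_k\to0$ with
\begin{equation}\label{sep}
\|G_k\|_1\le1,\qquad\re\langle\Phi-F,G_k\rangle\ge t_0-\varepsilon_k\quad(F\in\F).
\end{equation}
By \eqref{q}, $qG_k$ annihilates $H^\infty_{\beta,\alpha}$, so $qG_k/\kappa\in H^1$. By Koml\'os's theorem we may pass to averages and assume that $G_k\to G\in L^1$ almost everywhere. The sequence is bounded in $L^1$, so it converges in $L^{1/2}$. Hence $qG_k/\kappa\to qG/\kappa$ in $H^{1/2}$ and locally uniformly, and $qG/\kappa\in H^{1/2}\cap L^1=H^1$.

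Put $R_k=G_k-G$. By dominated convergence $\|G_k\|_1-\|R_k\|_1\to\|G\|_1$, so
$$
\limsup_k\|R_k\|_1\le1-\|G\|_1.
$$
Suppose that all local representatives of $X\in L^\infty_{\beta,\alpha}$ lie in $\bar z^NH^\infty$. Moving the contours slightly into the collars, where $R_k\to0$ uniformly, we get $\langle X,R_k\rangle\to0$. Such $X$ are dense in $H^\infty_{\beta,\alpha}+C_{\beta,\alpha}$. So \eqref{sep} and Lemma \ref{loc} give
$$
t_0\le\re\langle\Phi-F,G\rangle+\en\Phi(1-\|G\|_1),\qquad F\in\F.
$$
For $F=F_0$ the first term on the right is at most $t_0\|G\|_1$. Since $\en\Phi<t_0$, it follows that $\|G\|_1=1$, and $G$ is a dual extremal function. \bl

{\bf Proof of Lemma \ref{step}.} We may assume that $t_0=1$.

{\it Step 1: the factorization.} Let $F\in\bO_0$ and $E=\Phi-F$. Then $\re\tr(EG)=\tr(G^*G)^{1/2}$ almost everywhere. If $G(\zeta)=\sum_{i<r}s_ix_iy_i^*$ is a Schmidt expansion, this forces
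\begin{equation}\label{point}
E(\zeta)x_i=y_i,\qquad E(\zeta)^*y_i=x_i,\qquad\text{and so}\quad EG=(G^*G)^{1/2}.
\end{equation}
By Lemma \ref{range}, choose balanced functions $(\U\ \ \ov\Theta)$ and $(\Omega\ \ \ov\Xi)$ such that $\U$ has the ranges of $G$ and $\Omega$ those of $G^\tp$. By \eqref{point}, $E$ has the form \eqref{fact} with a unitary-valued $U$ that does not depend on $F$. Hence $F-F_0=\Xi Q\Theta^\tp$, where $Q$ is analytic by \eqref{co}. This gives (a).

Also $G=\U G_0\Omega^\tp$, where by \eqref{co} and \eqref{point}
\begin{equation}\label{pos}
G_0\in(\kappa/q)H^1_{\alpha_0,\beta_0},\qquad UG_0\ \text{ is positive definite a.e.}
\end{equation}
Suppose that there are no constraints, $Z\in H^\infty_{\beta_0,\alpha_0}$, and $\|U-Z\|_\infty\le1$. Then $\langle U-Z,G_0\rangle=\langle U,G_0\rangle=\|G_0\|_1$. As in \eqref{point}, $(U-Z)G_0=UG_0$, so $Z=0$. This proves (c).

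From now on $E=\Phi-F_0$. Since $U=\Omega^\tp E\U$, we have $\en U<1$.

{\it Step 2: $T_U$ is Fredholm.} Since $T_U^*T_U=I-H_U^*H_U$ is Fredholm, it is enough to show that $\K=\operatorname{Ker}T_U^*$ is finite-dimensional. Choose $p$ holomorphic on $\ov S$, without zeros on $\partial S$, such that $p\kappa^2/q$ is holomorphic and vanishes somewhere in $S$. Let $h\in\K\cap pH^2_{\beta_0}$. By \eqref{perp}, $U^*h=\ov{\kappa g}$ with $g\in H^2$. By \eqref{pos}, the nonnegative function
$$
h^*UG_0h=\kappa g^\tp G_0h
$$
belongs to $(p\kappa^2/q)H^{1/2}$. By the Neuwirth--Newman theorem it is constant, and so it is zero. Thus $h=0$. Since $pH^2_{\beta_0}$ has finite codimension in $H^2_{\beta_0}$, we get $\dim\K<\infty$.

{\it Step 3: $\en\Psi\le\en\Phi$.} Fix $\delta$ with $\en\Phi<\delta<1$. Consider the form
$$
\mathfrak b_E(f,k)=\delta(\|f\|_2^2+\|k\|_2^2)-2\re(Ef,k),\qquad f\in H^2_\alpha,\quad k\in H^{2\perp}_\beta,
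$$
and define $\mathfrak b_\Psi$ in the same way. Since $\en E<\delta$, the form $\mathfrak b_E$ is nonnegative on a closed subspace $\mathcal N$ of finite codimension. It suffices to prove the same for $\mathfrak b_\Psi$, because this implies $\en\Psi\le\delta$.

Put
$$
g=\Theta^\tp f\in H^2_{\alpha_1},\quad h=\Xi^*k\in H^{2\perp}_{\beta_1},\quad y=U\U^*f,\quad w=\Omega^\tp k.
$$
Then $\|f\|_2^2=\|y\|_2^2+\|g\|_2^2$, $\|k\|_2^2=\|w\|_2^2+\|h\|_2^2$, and $(Ef,k)=(y,w)+(\Psi g,h)$. Since $\delta<1$,
\begin{equation}\label{form}
\mathfrak b_E(f,k)\le\mathfrak b_\Psi(g,h)+\|y-w\|_2^2.
\end{equation}

Define a bounded operator $R$ with values in $H^2_{\alpha_1}\oplus H^{2\perp}_{\beta_1}\oplus L^2_{\beta_0}$ by
$$
R(f,k)=(g,h,y-w).
$$
We claim that the closure of its range has finite codimension. For $x\in H^2_{\alpha_0}$ and $x'\in H^{2\perp}_{\beta_0}$ we have $R(\U x,\ov\Omega x')=(0,0,Ux-x')$. The vectors $Ux-x'$ are dense in $L^2_{\beta_0}\ominus\K$. By Step 2 it remains to show that the pairs $(g,h)$ are dense in $H^2_{\alpha_1}\oplus H^{2\perp}_{\beta_1}$.

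Let $u\in L^2_{\alpha_1}$ be orthogonal to $\Theta^\tp H^2_\alpha$. By \eqref{perp}, $\Theta\bar u/\kappa\in H^2$. By \eqref{co}, $\bar u/\kappa\in H^2$, that is, $u\perp H^2_{\alpha_1}$. Next, if $u\in L^2_{\beta_1}$ is orthogonal to $\Xi^*H^{2\perp}_\beta$, then $\Xi u\in H^2$, and so $u\in H^2_{\beta_1}$. This proves the claim.

It follows that the closure of $R\mathcal N$ also has finite codimension. By \eqref{form} and continuity, $\mathfrak b_\Psi(g,h)+\|d\|_2^2\ge0$ for all $(g,h,d)$ in this closure. Intersect it with the subspace $\{d=0\}$. We obtain a closed subspace of finite codimension in $H^2_{\alpha_1}\oplus H^{2\perp}_{\beta_1}$ on which $\mathfrak b_\Psi\ge0$. \bl

\section{\bf Canonical factorizations and their invariance properties}

Factor the block $\Psi$ in \eqref{fact} in the same way, and continue until the residual block is zero or absent. The result has the form
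\begin{equation}\label{can}
E=\W_0^*\cdots\W_{\iota-1}^*
\begin{pmatrix}\sigma_0U_0&&&\\&\ddots&&\\&&\sigma_{\iota-1}U_{\iota-1}&\\&&&0\end{pmatrix}
\V_{\iota-1}^*\cdots\V_0^*.
\end{equation}
Here $U_j$ is unitary-valued of size $d_j$,
$$
\V_j=\diag(I_{d_0+\dots+d_{j-1}},\breve\V_j),\qquad\W_j=\diag(I_{d_0+\dots+d_{j-1}},\breve\W_j),
$$
the functions $\breve\V_j=(\U_j\ \ \ov\Theta_j)$ and $\breve\W_j^\tp=(\Omega_j\ \ \ov\Xi_j)$ are $d_j$-balanced, and all blocks are automorphic with matching types.

As in [PT2], we call \eqref{can} {\it quasicanonical} if $\sigma_0>\dots>\sigma_{\iota-1}>0$ and $\en{U_j}<1$ for all $j$. It is {\it canonical} if in addition every $U_j$ is very badly approximable. For $S=\D$ this is the definition of [AP].

\begin{thm}\label{main}
Let $S$ be a finite bordered Riemann surface, let $\F$ be a constraint set, and let $\Phi\in L^\infty_{\beta,\alpha}$ be admissible for $\F$. Then $\Phi$ has exactly one superoptimal approximation $F$ in $\F$, and
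$$
s_j(\Phi(\zeta)-F(\zeta))=t_j\quad\text{a.e.},\qquad0\le j<\min\{m,n\}.
$$
The error $\Phi-F$ has a quasicanonical factorization in which the $\sigma_j$ are the distinct nonzero superoptimal singular values and the $d_j$ are their multiplicities. If $\F=H^\infty_{\beta,\alpha}$, this factorization is canonical.
\end{thm}

\Pf We use induction on $\min\{m,n\}$, for all types and constraint sets at once. If $t_0=0$, then $F=\Phi$. Otherwise apply Theorem \ref{partial}. If $\Psi$ is absent, we are done. If not, then (b) and \eqref{shift} show that $\Psi$ is admissible for $\F'$. Let $Q$ be its unique superoptimal approximation in $\F'$. By \eqref{shift}, $F=F_0+\Xi Q\Theta^\tp$ is the unique superoptimal approximation of $\Phi$, and
$$
\Phi-F=\W^*\diag(t_0U,\Psi-Q)\V^*.
$$
By (d), $\|\Psi-Q\|_\infty<t_0$. It remains to insert the factorization of $\Psi-Q$. If $\F$ has no constraints, neither has $\F'$, and all diagonal blocks are rigid by (c). \bl

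The converse and the uniqueness of the factors do not require admissibility.

\begin{thm}\label{conv}
If $E\in L^\infty_{\beta,\alpha}$ has a quasicanonical factorization, then $E$ determines the numbers $\sigma_j$ and $d_j$. It determines $U_j,\U_j,\Theta_j,\Omega_j,\Xi_j$ up to constant unitary factors, and hence their types up to unitary equivalence. If the factorization is canonical, then $E$ is very badly approximable and $0$ is its only superoptimal approximation.
\end{thm}

\Pf The $\sigma_j$ are the distinct nonzero singular values of $E(\zeta)$, with multiplicities $d_j$. The ranges of $\U_0(\zeta)$ and $\ov{\Omega_0(\zeta)}$ are the eigenspaces of $(E^*E)(\zeta)$ and $(EE^*)(\zeta)$ for the eigenvalue $\sigma_0^2$. By Lemma \ref{range}, $\U_0,\Theta_0,\Omega_0,\Xi_0$ are determined up to constant unitary factors. Hence so are $U_0=\sigma_0^{-1}\Omega_0^\tp E\U_0$ and $\Psi=\Xi_0^*E\ov\Theta_0$. Induction gives the assertions on uniqueness.

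Let $U_0$ be very badly approximable. All its superoptimal singular values equal $1$. So it is admissible, and each of its best approximations is superoptimal. By Theorem \ref{main}, $U_0$ is rigid. Lemma \ref{rigid} now shows that $t_0(E)=\sigma_0$ and that (a) holds with $F_0=0$. By \eqref{shift}, the last assertion reduces to the same assertion for $\Psi$, and induction applies again. \bl

\section{\bf Hereditary properties}

Let $X$ be $VMO$ or a H\"older--Zygmund class $\Lambda_a$, $a>0$. Let $\B$ be the set of $f\in L^\infty(\T)$ whose antianalytic part lies in $X$. In the first case $\B=H^\infty+C$. In the second case $\B$ consists of the $f$ with $\dist(z^Nf,H^\infty)=O(N^{-a})$. In both cases $\B$ is an algebra, and $\B\cap\ov\B=X\cap L^\infty$.

We say that an automorphic function belongs to $X$ or $\B$ if the entries of its local representatives do. By the proof of Lemma \ref{loc}, automorphic $H^\infty$ functions belong to $\B$.

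We use Peller's recovery theorem on the disk (see [AP], \S9): if $U\in\B$ is unitary-valued and $T_U$ has dense range, then $U\in X$. The same conclusion holds if $T_U$ is Fredholm, since $T_{\bar z^NU}$ is then onto for large $N$.

\begin{thm}
Let $\Phi\in L^\infty_{\beta,\alpha}$ belong to $\B$, and let $F$ be its superoptimal approximation in a constraint set. Then $\Phi-F$ and all factors of its quasicanonical factorization belong to $X$.
\end{thm}

\Pf Let $\V=(\U\ \ \ov\Theta)$ be balanced and automorphic. The determinant of each local representative is a constant multiple of an integer power of $z$. By Cramer's rule, $\V\in\B$ if and only if $\V^*\in\B$. Thus
\begin{equation}\label{her}
\ov\U\in\B\quad\Longleftrightarrow\quad\ov\Theta\in\B\quad\Longleftrightarrow\quad\V\in X.
\end{equation}

Consider a factorization of $E=\Phi-F_0\in\B$ given by Lemma \ref{step}. Then $t_0U=\Omega^\tp E\U\in\B$. Since $T_U$ is Fredholm, $\en U<1$ and $\en{U^*}<1$. By Lemma \ref{loc}, the same inequalities hold for each $U_{[j]}$, so each $T_{U_{[j]}}$ is Fredholm. Hence $U\in X$. Now $t_0\U^*=U^*\Omega^\tp E$ and $t_0\ov\Omega=E\U U^*$ belong to $\B$. By \eqref{her}, $\V,\W\in X$, and therefore $\Psi=\Xi^*E\ov\Theta\in\B$.

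These conclusions survive the merging in Theorem \ref{partial}. Indeed, in Lemma \ref{merge} we have $\Theta_0\Theta_1\in X$, so $\V\in X$ by \eqref{her}, and then $\V'\in X$. It remains to follow the induction in Theorem \ref{main} and to use Theorem \ref{conv}. \bl

\section{\bf Relations with thematic factorizations}

A factorization \eqref{can} is {\it thematic} if $\sigma_0\ge\sigma_1\ge\cdots$ and all $U_j$ are scalar and badly approximable. Arbitrary types are allowed. In this section there are no constraints.

\begin{thm}\label{them}
If $S$ is a disk or an annulus, every admissible very badly approximable function has a thematic factorization. On every other $S$ there is a single-valued, real analytic, very badly approximable $4\times4$ function with no thematic factorization.
\end{thm}

\Pf Let $\Gamma$ be abelian. By Lemma \ref{step}, \eqref{shift} and induction, it suffices to find a dual extremal function of rank one. Take $G_0$ as in \eqref{pos}. Since $\log\det(UG_0)\in L^1$, the Wiener--Masani theorem gives $UG_0=B^*B$ with a square outer $B\in H^2$. This $B$ is unique up to a constant unitary factor on the left, so it has type $(\tau,\beta_0)$ for some $\tau$. There is an orthogonal projection $\Pi$ of rank one that commutes with $\tau$. Put
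$$
G_1=G_0B^{-1}\Pi B=U^*B^*\Pi B.
$$
Then $G_1/\kappa$ is integrable and belongs to the Smirnov class, so $G_1\in\kappa H^1_{\alpha_0,\beta_0}$. Since $UG_1\ge0$, a positive multiple of $\U G_1\Omega^\tp$ is the required function.

Let $\Gamma$ be nonabelian. We first construct a $4\times2$ inner and co-outer function $\U$, analytic on $\T_\Gamma$, of type $(1,\tau)$ with $\tau$ irreducible. Take an irreducible representation $\tau_0$ on $\C^2$ and put $A=A_{\tau_0}$. By Runge's theorem there are meromorphic matrix functions $M_j$ on $\ov S$ that converge to $(A^*A)^{1/2}$ uniformly on $\partial S$. Choose scalar holomorphic functions $q_j$ on $\ov S$, zero-free on $\partial S$, that cancel their poles. Let $k_j$ be the outer function in $\D$ with $|k_j|=|q_j|$ on $\T$, and put
$$
V_j=k_j^{-1}\begin{pmatrix}q_jM_j\\ \varepsilon_jI_2\end{pmatrix}.
$$
If the $\varepsilon_j>0$ are small enough, $V_j^*V_j\to A^*A$ uniformly.

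Write $V_j^*V_j=O_j^*O_j$ with $O_j^{\pm1}\in H^\infty$. Then $O_j$ has type $(\tau_j,1)$ for some $\tau_j$. The norms of $(O_jA^{-1})^{\pm1}$ tend to $1$, so a subsequence of $O_jA^{-1}$ converges locally uniformly to a constant unitary matrix $C$. Along it $\tau_j\to C\tau_0C^{-1}$. Irreducibility is an open condition, so some $\tau_j$ is irreducible. Put $\U=V_jO_j^{-1}$. This function is inner and left invertible in $H^\infty$, hence co-outer. It has type $(1,\tau)$, where $\tau$ is $\tau_j$ times a character. By reflection, $k_j$ and $O_j$ are analytic on $\T_\Gamma$, and so is $\U$.

Now put
$$
\Omega=\U\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad k=A_{\det\tau},\qquad\Phi=\frac{|\kappa k|}{\kappa k}\,\ov\Omega\U^*.
$$
The function $k\Omega^\tp$ has type $(\tau,1)$, so $\Phi$ is single-valued. For $G=\kappa k\U\Omega^\tp\in\kappa H^1$ we have $\langle\Phi,G\rangle=\|G\|_1$. So $t_0=\|\Phi\|_\infty=1$, and $G/\|G\|_1$ is a dual extremal function. The corresponding residual block is zero, and $\Phi$ is very badly approximable by \eqref{shift}.

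By \eqref{point} and \eqref{co}, every dual extremal function of $\Phi$ has the form $\kappa k\U G_1\Omega^\tp$ with $G_1\in H^1_{\tau,\tau}$ and $G_1\ge0$. Such a $G_1$ is constant and commutes with $\tau$, so it is scalar. Thus all dual extremal functions have rank two.

Suppose that $\Phi$ had a thematic factorization. Its first entry $U_0=\Omega_0^\tp\Phi\U_0$ would have a dual extremal function $g$, by Lemma \ref{dual}. Then $\U_0g\Omega_0^\tp$ would be a dual extremal function of $\Phi$ of rank one, a contradiction. \bl

\section{\bf Arbitrary bounded plane domains}

Let $D\subset\C$ be a bounded domain with universal covering $\pi:\D\to D$ and group $\Gamma$. The boundary values of $\pi$ lie in $\partial D$ almost everywhere and carry Poisson measures to harmonic measures. We identify functions on $D$ and $\partial D$ with their compositions with $\pi$. The definitions of superoptimal approximation and canonical factorization then apply without change.

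We call $D$ {\it reduced} if $V\setminus D$ has positive logarithmic capacity for every open set $V$ that meets $\partial D$. Any bounded domain becomes reduced after the addition of a set of zero capacity. This changes neither $H^\infty(D)$ nor harmonic measure.

\begin{thm}\label{domains}
For a reduced bounded domain $D$ the following are equivalent:

{\rm(i)} $D$ is finitely connected;

{\rm(ii)} every continuous matrix function $\Phi$ on $\partial D$ has a unique superoptimal approximation $F$, and $\Phi-F$ has a canonical factorization;

{\rm(iii)} every continuous matrix function on $\partial D$ has at most one superoptimal approximation;

{\rm(iv)} if $F$ is a superoptimal approximation of a continuous $2\times2$ function $\Phi$ on $\partial D$, then the singular values of $\Phi-F$ are constant almost everywhere.
\end{thm}

We need some preparation. Below $H^\infty=H^\infty(D)$. If $\chi\in C_c^1(\C)$ and $f\in H^\infty$, the convolution $u$ of $1/(\pi z)$ with $\mathbf 1_Df\,\bar\partial\chi$ is continuous on $\C$, and $\chi f-u\in H^\infty$. So a finite sum of products $\chi f$ differs from a continuous function by an element of $H^\infty$. To disprove (iii) or (iv), it is therefore enough to give examples whose entries are such sums.

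Identify the algebra of $\Gamma$-invariant functions in $L^\infty(\T)$ with $C(M)$, where $M$ is its maximal ideal space. Essential suprema become maxima over $M$. Fix $a\in D$. Let $\varphi$ be the Ahlfors function, which maximizes $\re f'(a)$ over the unit ball of $H^\infty$. By the Hahn--Banach theorem, the functional $f\mapsto f'(a)$ is represented by a measure $\nu$ on $M$ of norm $\varphi'(a)$. Then $\varphi\nu=|\nu|$, and $|\varphi|=1$ on the closed support $Y$ of $\nu$. For $w\in\D$ put
$$
\rho=\frac{\ov{z-a}}{z-a},\qquad b_w=\frac{\varphi-w}{1-\bar w\varphi},\qquad\nu_w=(z-a)^2(1-\bar w\varphi)^2\nu.
$$
The measure $\nu_w$ has support $Y$, and
\begin{equation}\label{nu}
\nu_w\perp H^\infty,\qquad\rho b_w\nu_w=|\nu_w|.
\end{equation}

We also need the standard fact (cf.\ [Ga]) that
\begin{equation}\label{bdry}
\|f\|_\infty=\max_Y|f|,\qquad f\in H^\infty.
\end{equation}
To see this, put $\psi(p)=\int(z-p)^{-1}d\nu_0$ for $p\in D$. This function is holomorphic, and $\psi(a)=1$. By \eqref{nu}, $f(p)\psi(p)=\int f\,(z-p)^{-1}d\nu_0$. Applying this to the powers of $f$, we get $|f(p)|\le\max_Y|f|$ whenever $\psi(p)\ne0$, and hence for all $p\in D$.

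Our examples come from the following matrices. For $0<c<1$ and $s,\lambda,\xi\in\C$ put
$$
x=s+c\lambda,\quad y=c+\bar s\lambda,\quad p=\lambda+xy,\quad v=\begin{pmatrix}1\\x\end{pmatrix},\quad\theta=\begin{pmatrix}-x\\1\end{pmatrix},
$$
$$
E_c(s,\lambda,\xi)=\begin{pmatrix}\lambda-xy&y\\y&0\end{pmatrix}+\xi\,\theta\theta^\tp.
$$
This matrix is symmetric and has determinant $\xi p-y^2$. If $|\lambda|=1$, then $y=\lambda\bar x$, so $E_cv=\lambda\bar v$ and $E_c^*\bar v=\bar\lambda v$. Hence
\begin{equation}\label{sv}
\text{for $|\lambda|=1$ the singular values of $E_c$ are $1$ and $|y^2-\xi p|$.}
\end{equation}

\begin{lem}\label{ex}
Let $F$ be a matrix function with entries in $H^\infty$ such that $\|\Phi-F\|_\infty\le1$.

{\rm(a)} If $\Phi$ has a $1\times1$ direct summand that is a unimodular constant times $\rho b_w$, then the corresponding row and column of $F$ vanish.

{\rm(b)} If $\Phi=\rho E_c(s,b_w,\xi)$ with $s\in H^\infty$ and $\xi\in C(M)$, then $F=f\theta\theta^\tp$ with $f\in H^\infty$. Thus $\Phi-F=\rho E_c(s,b_w,\xi-\bar\rho f)$.

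In both cases $\|\Phi-F\|_\infty=1$.
\end{lem}

\Pf (a) We may assume that the constant is $1$. Let $f$ be the corresponding diagonal entry of $F$. By \eqref{nu}, $\int(\rho b_w-f)\,d\nu_w=\|\nu_w\|$, which forces $f=0$ on $Y$. So this entry of $\Phi-F$ is unimodular on $Y$, and the rest of its row and column vanishes on $Y$. Now use \eqref{bdry}.

(b) The entries of $v$ lie in $H^\infty$, so
$$
\int v^\tp(\Phi-F)v\,d\nu_w=\int\rho b_w|v|^2d\nu_w=\int|v|^2d|\nu_w|.
$$
Since $\Phi-F$ is contractive, it follows that $(\Phi-F)v=(\Phi-F)^\tp v=\rho b_w\bar v$ on $Y$. Thus $Fv=F^\tp v=0$ on $Y$, and by \eqref{bdry} everywhere. This means that $F=f\theta\theta^\tp$, where $f$ is the lower right entry of $F$. \bl

{\bf Proof of Theorem \ref{domains}.} Suppose that (i) holds. Since $D$ is reduced, no component of its complement is a point. So there is a conformal map $h$ onto $D$ from a domain $S$ bounded by finitely many analytic curves. It has finite Dirichlet integral, so the Hankel operators of the local representatives of $\bar h$ are Hilbert--Schmidt. By Lemma \ref{loc} and the Stone--Weierstrass theorem, $\en{\Phi\circ h}=0$ for every continuous $\Phi$. Theorem \ref{main} gives (ii). Clearly, (ii) implies (iii) and (iv).

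For the remaining implications we distinguish three cases. In the first two, both (iii) and (iv) fail. In the third, (i) holds.

\medskip
{\it Case 1: $\varphi\circ\pi$ is not inner.} For some $w\in\D$ the function $b=b_w$ vanishes at a point $\mu\in M$. By Lemma \ref{ex}(a), zero is the only best approximation of $\rho bI_2$. Both singular values of this function equal $|b|$, which is not constant. So (iv) fails.

To disprove (iii), take $c=1/4$ and $\delta=3/32$, and write $E(\lambda,\xi)=E_c(0,\lambda,\xi)$. This is a polynomial in $\lambda$. For $|\lambda|=1$ its singular values are $1$ and $|1-17\xi\lambda|/16$. If $|\xi|\le1/100$, the second number is less than $\delta$. For such $\xi$ the maximum principle gives $\|E(\lambda,\xi)\|\le1$ for $|\lambda|\le1$. By uniform continuity there is $R<1$ such that
$$
s_1(E(\lambda,\xi))\le\delta\qquad\text{for }R\le|\lambda|\le1,\quad|\xi|\le1/100.
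$$

Choose automorphisms $\ell_1,\dots,\ell_N$ of $\D$ such that $\ell=\min_j|\ell_j|$ satisfies
$$
\ell(0)=\delta,\qquad\ell(\lambda)\le\delta\quad\text{for }|\lambda|\le R.
$$
This is possible. The three closed pseudohyperbolic disks of radius $\delta$ centered at the points $\delta e^{2\pi ij/3}$ cover a neighborhood of $0$. The rest of $\{|\lambda|\le R\}$ is covered by finitely many open disks of the same radius whose centers have modulus at least $\delta$. Put
$$
\Phi=\rho\diag\big(E(b,0),\ell_1(b),\dots,\ell_N(b)\big).
$$
Then $\|\Phi\|_\infty=1$, and each $\ell_j(b)$ is a unimodular constant times some $b_{w'}$. By Lemma \ref{ex}, $t_0=1$, and a best approximation only replaces $E(b,0)$ by $E(b,-\bar\rho f)$ with $f\in H^\infty$. On $Y$ every such error has $N+1$ singular values equal to $1$, so $\bO_N=\bO_0$. The last singular value is
\begin{equation}\label{last}
\min\{s_1(E(b,-\bar\rho f)),\ \ell(b)\}.
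\end{equation}

Every constant $f$ with $|f|\le1/100$ gives a best approximation for which \eqref{last} is at most $\delta$ on $M$. Conversely, suppose that \eqref{last} is at most $\delta$ on $M$ for some best approximation. On $Y$ we have $\ell(b)=1$, so $|f|\le\delta+1/16=5/32$ there. By \eqref{bdry}, this bound also holds at $\mu$. Since
$$
E(0,\xi)=\begin{pmatrix}0&1/4\\1/4&\xi\end{pmatrix},\qquad s_1(E(0,\xi))\ge\tfrac14-|\xi|,
$$
the value of \eqref{last} at $\mu$ is $\delta$. Hence $t_{N+1}=\delta$, and all the above constants give superoptimal approximations. So (iii) fails.

\medskip
In the other two cases we use the Green function $g$ of $D$. The inner--outer factorization of $b_w\circ\pi$ gives
\begin{equation}\label{lind}
\sum_{\varphi(z')=w}g(z,z')\le-\log|b_w(z)|,
\end{equation}
with multiplicities counted. Equality holds if $b_w\circ\pi$ is a Blaschke product.

\medskip
{\it Case 2: $\varphi\circ\pi$ is inner and some $b=b_w$ has infinitely many zeros.} Choose distinct zeros $z_k\to\zeta_0\in\partial D$, and let $\omega_k$ be harmonic measure at $z_k$. By \eqref{lind}, $g(z,z_k)\to0$ whenever $b(z)\ne0$. These functions are bounded in $L^2$ of area measure, because $g(z,z_k)\le\log(\operatorname{diam}D/|z-z_k|)$. Hence
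$$
\int|z-z_k|^2d\omega_k=\frac2\pi\int_Dg(z,z_k)\,dA(z)\to0,
$$
and so $\int|z-\zeta_0|\,d\omega_k\to0$.

Take $c=3/4$ and $s=\varepsilon(z-\zeta_0)$, where $\varepsilon>0$ is so small that $|s|\le1/4$ on $\ov D$. Put $\xi=\frac{24}{25}\bar s$ and $\Phi=\rho E_c(s,b,\xi)$. With $\sigma=\bar sb$ we have
$$
y=c+\sigma,\qquad\bar sp=c\sigma^2+(1+c^2+|s|^2)\sigma+c|s|^2.
$$
Therefore the function $\Delta=y^2-\xi p$ equals
$$
\Delta=\frac9{16}-\frac{18}{25}|s|^2+\frac7{25}\sigma^2-\frac{24}{25}|s|^2\sigma.
$$
Since $|b|=1$ almost everywhere, $|\sigma|=|s|\le1/4$, and we obtain
\begin{equation}\label{gap}
|\Delta|\le\frac9{16}-\frac{|s|^2}5,\qquad|p|=1+|x|^2\le2.
\end{equation}

By \eqref{sv} and Lemma \ref{ex}, $t_0=\|\Phi\|_\infty=1$. Every best approximation has the form $F=f\theta\theta^\tp$, and $s_1(\Phi-F)=|\rho\Delta+fp|$. On the boundary
$$
\rho\Delta+fp=\frac9{16}\rho(\zeta_0)+\frac{25}{16}fb+O(|z-\zeta_0|).
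$$
Take Poisson integrals at points of $\D$ that lie over $z_k$. Since $b(z_k)=0$, they tend to $\frac9{16}\rho(\zeta_0)$. So $\|\rho\Delta+fp\|_\infty\ge9/16$ for every $f\in H^\infty$.

By \eqref{gap}, $t_1=9/16$, and every $f=\eta s^2$ with a constant $|\eta|\le1/10$ gives a superoptimal approximation. So (iii) fails. For $f=0$ the second singular value has essential supremum $9/16$, but by \eqref{gap} it is less than $9/16$ almost everywhere. So (iv) fails.

\medskip
{\it Case 3: $\varphi\circ\pi$ is inner and the number $n(w)$ of zeros of $b_w$ is finite for all $w\in\D$.} We begin with an argument from the theory of Heins [He]. By Frostman's theorem, equality holds in \eqref{lind} for all $w$ outside a set of zero capacity. Fix one such value $w_0$, and put $d=n(w_0)\ge1$. For $w\ne w_0$, sum $g(z',z'')$ over all pairs with $\varphi(z')=w_0$ and $\varphi(z'')=w$, in the two possible orders. This gives
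$$
n(w)\log\left|\frac{1-\bar w_0w}{w-w_0}\right|\le d\,\log\left|\frac{1-\bar w_0w}{w-w_0}\right|,
$$
with equality outside the exceptional set. So $n\le d$, and $K=\{w:n(w)<d\}$ has zero capacity. Since $n$ is lower semicontinuous, $K$ is closed in $\D$.

For $w\in\D\setminus K$ put $Q(w,z)=\prod_{\varphi(z')=w}(z-z')$. The coefficients of this polynomial in $z$ are bounded and holomorphic in $w$, so they extend across $K$. By continuity, $Q(\varphi(z),z)=0$ on $D$. Outside the discrete zero set of the discriminant, the roots are locally holomorphic in $w$. Hence
$$
Z=\{z:\ Q(w,z)=0\text{ for some }w\in K\}
$$
has zero capacity.

We claim that $\varphi:D\to\D$ is proper. Otherwise there are $z_k\to\zeta\in\partial D$ with $\varphi(z_k)\to w_1\in\D$, and then $Q(w_1,\zeta)=0$. The function $Q(\cdot,\zeta)$ is not identically zero, because for $w\notin K$ all roots lie in $D$. By Hurwitz's theorem, every $z$ near $\zeta$ is a root of some $Q(w,\cdot)$. So a neighborhood of $\zeta$ lies in $D\cup Z$. This is impossible, since $D$ is reduced.

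Thus $\varphi$ is proper of degree $d$. For all but countably many $r<1$, the open set $\{|\varphi|<r\}$ is bounded by at most $d$ Jordan curves, so its complement in the sphere has at most $d$ components. The complement of $D$ is the decreasing intersection of these compact sets. It therefore has at most $d$ components, and (i) holds. \bl

\end{document}
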